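\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\hook}{hook}
\DeclareMathOperator{\LRQ}{LRQ}
\DeclareMathOperator{\asc}{asc}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\hE}{\widehat E}
\newcommand{\sn}{\mathsf n}

\title[A Littlewood--Richardson rule for interpolation polynomials]{A Littlewood--Richardson rule for\\ interpolation Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

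\begin{abstract}
The structure constants of interpolation Macdonald polynomials include the Macdonald Littlewood--Richardson coefficients and, up to normalization, the $(q,t)$-binomial coefficients. We express all of them as sums of explicit products over objects that we call Littlewood--Richardson queues. In top degree the sum runs over nonattacking fillings with a lattice condition. One limit of the formula is the classical Littlewood--Richardson rule, and another is the monomial expansion of an interpolation Macdonald polynomial. We also characterize interpolation ASEP polynomials by inhomogeneous qKZ equations, answering a question of Ben Dali and Williams. The weights in the rule have signs, and the positivity conjectures for these structure constants are not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Products of interpolation polynomials}
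Fix $n\geq 1$. All partitions have at most $n$ parts, and all polynomials lie in $\QQ(q,t)[x_1,\dots,x_n]$. Following the conventions of \cite{BDW}, a composition $\zeta\in\NN^n$ gives a point $\widetilde\zeta$ with coordinates
\[
\widetilde\zeta_i=q^{\zeta_i}t^{-k_i(\zeta)},\qquad
k_i(\zeta)=\#\{j<i:\zeta_j>\zeta_i\}+\#\{j>i:\zeta_j\geq\zeta_i\}.
\]
The \emph{interpolation Macdonald polynomial} $P^*_\lambda$ of Knop \cite{Knop} and Sahi \cite{Sahi96} is the symmetric polynomial whose top homogeneous part is the Macdonald polynomial $P_\lambda$ and which vanishes at $\widetilde\kappa$ for every partition $\kappa\neq\lambda$ with $|\kappa|\leq|\lambda|$.

Ben Dali and Williams \cite{BDW} expanded $P^*_\lambda$ in monomials using signed multiline queues. This paper treats the next problem, that of multiplying these polynomials:
\begin{equation}\label{eq:c}
P^*_\mu\,P^*_\nu=\sum_\lambda c^\lambda_{\mu\nu}\,P^*_\lambda .
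\end{equation}
The constants $c^\lambda_{\mu\nu}$ contain three well-studied families.
\begin{itemize}
\item If $|\lambda|=|\mu|+|\nu|$, then $c^\lambda_{\mu\nu}$ is the coefficient of $P_\lambda$ in $P_\mu P_\nu$. Its Jack limit is the subject of Stanley's conjectures \cite{Stanley}.
\item If $\lambda=\mu$, it is the value $P^*_\nu(\widetilde\mu)$, a $(q,t)$-binomial coefficient up to normalization.
\item As the parts of $\mu$ grow and separate, $c^{\mu+\gamma}_{\mu\nu}$ tends to the coefficient of $x^\gamma$ in $P^*_\nu$ (Proposition~\ref{prop:stable}).
\end{itemize}
Our main result, Theorem~\ref{thm:main}, is a combinatorial formula for every $c^\lambda_{\mu\nu}$.

\subsection{Littlewood--Richardson queues}
We write $s=(i,j)$ for the cell in row $i$ and column $j$ of a Young diagram, with row $1$ on top. For $s\in\nu$ let $\arm(s)=\nu_i-j$ and $\leg(s)=\nu'_j-i$. Put
\[
\sn(\nu)=\sum_i(i-1)\nu_i,\qquad
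\hook_\nu=\prod_{s\in\nu}\bigl(1-q^{\arm(s)}t^{\leg(s)+1}\bigr).
\]
The \emph{reading order} runs through the columns of $\nu$ from right to left, and through each column from top to bottom. To each cell we attach three parameters:
\begin{equation}\label{eq:params}
k=\max(i,\nu'_{j+1}),\qquad c=q^{\arm(s)}t^{1-i},\qquad h=c\,t^{k}.
\end{equation}
If $\arm(s)=0$, then $k=i$ and $h=t$.

For a partition $\kappa$ put $z_r=z_r(\kappa)=q^{\kappa_r}t^{1-r}$. Let $\epsilon_v$ be the $v$th unit vector. Row $v$ is \emph{addable} if $\kappa+\epsilon_v$ is a partition. In that case set
\[
\psi(\kappa,v)=\prod_{l<v}
\frac{\bigl(1-z_l/(tz_v)\bigr)\bigl(1-tz_l/(qz_v)\bigr)}{\bigl(1-z_l/z_v\bigr)\bigl(1-z_l/(qz_v)\bigr)} .
\]

\begin{definition}
A \emph{state} $(\kappa;r_1,\dots,r_p)$ consists of a partition $\kappa$ and a list of distinct elements of $\{1,\dots,n\}$, called the \emph{queue}. We require that if $r<n$ is in the queue and $\kappa_{r+1}=\kappa_r$, then $r+1$ occurs in the queue before $r$.
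\end{definition}

\begin{definition}\label{def:move}
Let $s\in\nu$ have parameters $k,c,h$. A \emph{move at $s$} starts from a state with partition $\kappa$.
\begin{itemize}
\item If $\arm(s)=0$, the queue has length $k-1$, and we call it $Q$.
\item If $\arm(s)>0$, the queue has length $k$, and we write it as $(Q,r)$, where $r$ is its last entry.
\end{itemize}
The rows in $F=\{1,\dots,n\}\setminus Q$ are \emph{free}. There are three kinds of move.
\begin{enumerate}
\item[(a)] An \emph{addition} chooses an addable row $v\in F$ and produces $(\kappa+\epsilon_v;v,Q)$. Its weight is
\[
(1-t)\,\psi(\kappa,v)\,\frac{z_r-hz_v}{z_r-tz_v}\prod_{l\in Q}\frac{z_l-z_v}{z_l-tz_v},
\]
where the fraction involving $r$ is omitted if $\arm(s)=0$.
\item[(b)] A \emph{rest}, allowed only if $\arm(s)>0$, produces $(\kappa;Q,r)$. Its weight is
\[
t^{-k}(t-h)(z_r-tc).
\]
\item[(c)] A \emph{jump} chooses $w\in F$, possibly $w=r$, such that $(\kappa;Q,w)$ is a state, and produces that state. Its weight is
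\[
(1-t)\,c\,(z_w-t^{1-n})\prod_{l\in F\setminus\{w\}}\frac{z_w-tz_l}{z_w-z_l}.
\]
\end{enumerate}
A rest or a jump is completed by a \emph{sweep}. For $p=k-1,\dots,1$ in turn, let $(a,b)$ be the current entries in positions $p,p+1$ of the queue. We either exchange them, provided the result is a state, or leave them in place. The weight is multiplied by
\begin{equation}\label{eq:sweep}
\frac{z_b-tz_a}{z_b-z_a}\quad\text{if they are exchanged},\qquad
\frac{(t-1)z_a}{z_b-z_a}\quad\text{if they are not}.
\end{equation}
\end{definition}

After a move at $s$ the queue has length $k$, which is the length required at the next cell in reading order. Lemma~\ref{lem:states} checks that an addition produces a state and that no denominator vanishes.

\begin{definition}
A \emph{Littlewood--Richardson queue} of type $(\lambda,\mu,\nu)$ is a sequence of moves, one at each cell of $\nu$ in reading order, which starts from $(\mu;\varnothing)$ and ends at a state with partition $\lambda$. Its weight is the product of the weights of its moves. The set of these sequences is denoted $\LRQ^\lambda_{\mu\nu}$.
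\end{definition}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For all partitions $\lambda,\mu,\nu$,
\[
c^\lambda_{\mu\nu}=\frac{t^{\sn(\nu)}}{\hook_\nu}\sum_{L\in\LRQ^\lambda_{\mu\nu}}\wt(L).
\]
\end{thm}

\begin{example}
Let $n=2$, $\mu=(1)$ and $\lambda=\nu=(2)$. The two cells have parameters $(k,c,h)=(1,1,t)$ and $(1,q,qt)$. Three sequences have nonzero weight:
\[
\begin{array}{ll}
\text{add to row 1, then rest:}&(1-t)\cdot(1-q)(q^2-qt),\\
\text{add to row 1, then jump to row 1:}&(1-t)\cdot(1-t)\,q\,(q^2-1),\\
\text{jump to row 1, then add to row 1:}&(1-t)(q-1)\cdot(1-qt).
\end{array}
\]
They sum to $(1-t)(1-qt)(q^2-1)$. Hence $c^{(2)}_{(1),(2)}=q^2-1$, which is indeed the value of $P^*_{(1)}=x_1+x_2-1-t^{-1}$ at $(q^2,t^{-1})$.
\end{example}

Every element of $\LRQ^\lambda_{\mu\nu}$ has $|\lambda|-|\mu|$ additions, and the set is empty unless $\mu\subseteq\lambda$. Evaluating \eqref{eq:c} at $\widetilde\mu$ therefore shows that the sequences with no additions compute $P^*_\nu(\widetilde\mu)$. The sequences with only additions compute $P_\mu P_\nu$, and Theorem~\ref{thm:tableau} describes them as tableaux.

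\begin{remark}
Put $t=q^\theta$ with $\theta>0$. Divide the weight of each addition by $1-q$, and that of each rest or jump by $-(1-q)^2$. All weights then converge as $q\to1$. This gives a rule for $\lim_{q\to 1}(q-1)^{|\lambda|-|\mu|-|\nu|}c^\lambda_{\mu\nu}$, the structure constants of shifted Jack polynomials.
\end{remark}

\subsection{Signs and comparison with earlier formulas}
Stanley \cite{Stanley} conjectured that the normalized Jack structure constants are polynomials with nonnegative coefficients. Alexandersson and F\'eray \cite{AF} extended this to shifted Jack polynomials; see also \cite{CS}. Theorem~\ref{thm:main} falls short of these conjectures, because its terms do not all have the same sign. In top degree there is a single source of signs. For real $q,t>1$, the weight of an addition divided by $1-t$ is negative exactly when $\arm(s)>0$, $v>r$ and $z_r<hz_v$.

For shifted Schur functions, a rule was given by Molev and Sagan \cite{MS}. For general $q,t$, Sahi \cite{Sahi11} and Chen--Sahi \cite{CS} expressed $c^\lambda_{\mu\nu}$ through binomial coefficients and weighted chains of partitions, and Rains \cite{Rains} proved Pieri rules. Recently Mickler \cite{Mickler} studied congruences between the shifted Jack constants. Safonkin \cite{Safonkin} announced a product formula in top degree when the classical coefficient is one, and reports an independent proof of this factorization by Mickler.

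The closest earlier result is Yip's alcove walk rule \cite{Yip} for $P_\mu P_\nu$. As in her work, we build one factor by applying Hecke operators to $1$, and then apply the same operators to the other factor. Our top-degree formula can be viewed as a compression of her rule, in the sense that Lenart \cite{Lenart} gave to this word for monomial expansions. Treating all empty rows at once is the idea of the Knop--Sahi recursion \cite{KS}. Our states resemble the fixed points of the parabolic flag Hilbert schemes in \cite{CGM}. Finally, the rational function in Theorem~\ref{thm:tableau} has the same shape as the one in the raising operator formula of Blasiak--Haiman--Morse--Pun--Seelinger \cite{BHMPS}. We expect that the top-degree case can also be deduced from their work together with Negu\c{t}'s description of the shuffle algebra action \cite{Negut}. We know of no earlier rule of this kind below top degree.

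\medskip
Section~\ref{sec:background} lists the known results that we use. Section~\ref{sec:recursion} realizes states as polynomials and moves as operators, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:tableau} gives the tableau formula and two limits. Section~\ref{sec:qkz} characterizes interpolation ASEP polynomials.

\section{Background on Macdonald and interpolation polynomials}\label{sec:background}

\subsection{Hecke operators}
Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\begin{gather*}
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad
(\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1}),\\
Y_i=t^{1-i}\,T_i^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1\cdots T_{i-1}.
\end{gather*}
The $T_i$ satisfy the braid relations and commute with multiplication by symmetric polynomials. Moreover
\begin{equation}\label{eq:hecke}
T_i^2=(t-1)T_i+t,\qquad T_ix_iT_i=tx_{i+1},\qquad T_iY_iT_i=tY_{i+1}.
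\end{equation}
Write $R_i=T_i/t$ and $[m]=(1-t^m)/(1-t)$. For $a<b$ define
\[
S_{a,b}=\frac1{[b-a+1]!}\sum_w T_w,
\]
where $w$ runs over the permutations of $\{a,\dots,b\}$, and let $S_{a,b}=1$ if $a\geq b$. This operator projects onto the polynomials fixed by $R_a,\dots,R_{b-1}$, and $R_iS_{a,b}=S_{a,b}R_i=S_{a,b}$ for $a\leq i<b$.

Since $tx_i-x_{i+1}$ vanishes at $\widetilde0=(t^{1-n},\dots,t^{-1},1)$, we have
\begin{equation}\label{eq:ev}
(R_i^{\pm1}f)(\widetilde0)=(S_{a,b}f)(\widetilde0)=f(\widetilde0).
\end{equation}
We also use the identity \cite[III, (1.4)]{Mac}
\begin{equation}\label{eq:HL}
\sum_{w\in\mathfrak S_m}\prod_{a<b}\frac{y_{w(a)}-ty_{w(b)}}{y_{w(a)}-y_{w(b)}}=[m]!.
\end{equation}

\subsection{Macdonald polynomials}
The nonsymmetric Macdonald polynomials $E_\zeta$, for $\zeta\in\NN^n$, form a basis of the polynomial ring. See \cite{CMW,BDW} for our conventions.

\begin{thm}[\cite{Cherednik,Mac,Mac03}]\label{thm:hom}
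The following statements hold.
\begin{enumerate}
\item $Y_iE_\zeta=\widetilde\zeta_iE_\zeta$, and $E_\zeta(\widetilde0)\neq0$.
\item $T_iE_\zeta$ lies in the span of $E_\zeta$ and $E_{s_i\zeta}$, and equals $tE_\zeta$ if $\zeta_i=\zeta_{i+1}$.
\item If $\zeta$ is a rearrangement of the partition $\kappa$, then $S_{1,n}E_\zeta$ is a multiple of $P_\kappa$.
\item The value $N(\kappa):=P_\kappa(\widetilde0)$ is
\[
N(\kappa)=\frac{t^{\sn(\kappa)}}{\hook_\kappa}\prod_{(i,j)\in\kappa}t^{1-n}\bigl(1-q^{j-1}t^{n+1-i}\bigr).
\]
\item $(x_1+\dots+x_n)P_\kappa=\sum_v\psi(\kappa,v)P_{\kappa+\epsilon_v}$, summed over addable rows $v$.
\end{enumerate}
\end{thm}

\subsection{Interpolation polynomials}
Write $\zeta^\#=(\zeta_n+1,\zeta_1,\dots,\zeta_{n-1})$.

\begin{thm}[\cite{Knop,Sahi96}]\label{thm:int}
The following statements hold.
\begin{enumerate}
\item A polynomial of degree at most $d$ which vanishes at $\widetilde\xi$ for all $|\xi|\leq d$ is zero.
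\item There is a polynomial $E^*_\zeta$ with top homogeneous part $E_\zeta$ which vanishes at $\widetilde\xi$ whenever $|\xi|\leq|\zeta|$ and $\xi\neq\zeta$.
\item For every polynomial $f$, the value $(T_if)(\widetilde\xi)$ is a linear combination of $f(\widetilde\xi)$ and $f(\widetilde{s_i\xi})$, with coefficients independent of $f$.
\item $E^*_{\zeta^\#}=q^{\zeta_n}(x_1-t^{1-n})\,\omega^{-1}E^*_\zeta$. In particular $E_{\zeta^\#}=q^{\zeta_n}x_1\omega^{-1}E_\zeta$.
\end{enumerate}
\end{thm}

These are stated in our conventions in \cite[Section 2]{BDW} and \cite[Theorem A.8]{BDW2}.

\section{An algebraic recursion for partially symmetric polynomials}\label{sec:recursion}

\subsection{Dehomogenization}
Let $\Psi$ be the linear automorphism with $\Psi E_\zeta=E^*_\zeta$. The next lemma is a reformulation of results of Knop \cite{Knop}.

\begin{lem}\label{lem:psi}
We have $\Psi P_\kappa=P^*_\kappa$, $\;T_i\Psi=\Psi T_i$, and $x_i\Psi=\Psi(x_i+Y_i)$.
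\end{lem}

\begin{proof}
Let $f$ be homogeneous of degree $d$. By parts (1) and (2) of Theorem~\ref{thm:int}, $\Psi f$ is the only polynomial that differs from $f$ by terms of lower degree and vanishes at all $\widetilde\xi$ with $|\xi|<d$.

Rearranging $\xi$ only permutes the coordinates of $\widetilde\xi$, so this gives the first claim. With part (3) it gives the second. Finally, $(x_i-\widetilde\zeta_i)E^*_\zeta$ vanishes at all $\widetilde\xi$ with $|\xi|\leq|\zeta|$, so it equals $\Psi(x_iE_\zeta)$. This is the third claim.
\end{proof}

We normalize $\hE_\zeta=E_\zeta/E_\zeta(\widetilde0)$ and put $\rho=R_1^{-1}\cdots R_{n-1}^{-1}$.

\begin{lem}\label{lem:action}
Let $y=\widetilde\zeta$. Then
\begin{align}
T_i\hE_\zeta&=t\hE_\zeta+\frac{y_{i+1}-ty_i}{y_{i+1}-y_i}\bigl(\hE_{s_i\zeta}-\hE_\zeta\bigr),\label{eq:T}\\
\rho\,x_n\hE_\zeta&=\hE_{\zeta^\#}.\label{eq:raise}
\end{align}
\end{lem}

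\begin{proof}
For \eqref{eq:T} we may assume $\zeta_i\neq\zeta_{i+1}$. Write $T_i\hE_\zeta=u\hE_\zeta+u'\hE_{s_i\zeta}$. By \eqref{eq:hecke} we have $T_iY_i=Y_{i+1}(T_i+1-t)$, which gives $uy_i=y_{i+1}(u+1-t)$. By \eqref{eq:ev} we have $u+u'=t$. Solving gives \eqref{eq:T}.

Next, \eqref{eq:hecke} gives $R_i^{-1}x_{i+1}=x_iT_i$. Hence
\[
\rho x_n=x_1T_1\cdots T_{n-1}=t^{n-1}x_1\omega^{-1}Y_n .
\]
So $\rho x_n\hE_\zeta$ is a multiple of $E_{\zeta^\#}$, and its value at $\widetilde0$ is $1$ by \eqref{eq:ev}.
\end{proof}

\subsection{States as polynomials}

\begin{lem}\label{lem:states}
Consider a move from a state with partition $\kappa$. If $l$ is in the queue of that state, $v\in F$ and $l<v$, then $\kappa_l>\kappa_v$. The weights in Definition~\ref{def:move} are well defined, and every addition produces a state.
\end{lem}

\begin{proof}
If $\kappa_l=\kappa_v$, then applying the definition of a state repeatedly shows that $v$ precedes $l$ in the queue. Then $v\in Q$, a contradiction. Now $z_l=tz_v$ holds only if $v=l+1$ and $\kappa_l=\kappa_v$, so the denominators $z_l-tz_v$ and $z_r-tz_v$ are nonzero. The other denominators are nonzero because the $z_l$ involve distinct powers of $t$.

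After an addition, row $v$ is longer than the row below it. If $l\in Q$ and rows $l$ and $l+1$ now have equal length, then either $l+1=v$, which heads the new queue, or these rows had equal length before. In both cases $l+1$ precedes $l$.
\end{proof}

Let $\zeta$ be a rearrangement of $\kappa$. Its \emph{word} is $(r_1,\dots,r_n)$, where $r_p=k_p(\zeta)+1$. Thus $\zeta_p=\kappa_{r_p}$ and $\widetilde\zeta_p=z_{r_p}(\kappa)$. The following facts are immediate from the definition of $k_p$.
\begin{itemize}
\item The words of the rearrangements of $\kappa$ are the permutations in which $r+1$ precedes $r$ whenever $\kappa_r=\kappa_{r+1}$. So the queues of states are exactly the prefixes of words.
\item If $\zeta_p\neq\zeta_{p+1}$, the word of $s_p\zeta$ is obtained by exchanging $r_p$ and $r_{p+1}$. If $\zeta_p=\zeta_{p+1}$, then $r_p=r_{p+1}+1$.
\item The word of $\zeta^\#$ is $(r_n,r_1,\dots,r_{n-1})$.
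\end{itemize}
For a state we define
\[
B(\kappa;r_1,\dots,r_p)=S_{p+1,n}\hE_\zeta,
\]
where $\zeta$ is any rearrangement of $\kappa$ whose word begins with $r_1,\dots,r_p$. This does not depend on $\zeta$. Indeed, applying $S_{a,b}$ to \eqref{eq:T} gives
\begin{equation}\label{eq:indep}
S_{a,b}\hE_{s_i\zeta}=S_{a,b}\hE_\zeta\qquad(a\leq i<b),
\end{equation}
since the fraction in \eqref{eq:T} is nonzero when $\zeta_i\neq\zeta_{i+1}$. For $p\geq1$, the polynomial $B(\kappa;r_1,\dots,r_p)$ is an eigenvector of $Y_p$ with eigenvalue $z_{r_p}$. By Theorem~\ref{thm:hom}(3) and \eqref{eq:ev},
\begin{equation}\label{eq:full}
S_{1,n}B(\kappa;r_1,\dots,r_p)=B(\kappa;\varnothing)=P_\kappa/N(\kappa).
\end{equation}

For the rest of this section fix $1\leq k\leq n$ and a state $(\kappa;Q)$ whose queue has length $k-1$. Let $F$ be the set of rows not in $Q$, and put $m=|F|=n-k+1$ and $S=S_{k,n}$.

There is a word that begins with $Q$ and ends with $v\in F$ if and only if $v$ is addable. For such $v$ put $B'_v=S_{k,n-1}\hE_\zeta$, where $\zeta$ has such a word. By \eqref{eq:indep} this does not depend on $\zeta$, and $Y_nB'_v=z_vB'_v$. The braid relations give $\rho T_i=T_{i+1}\rho$ for $i\leq n-2$, so \eqref{eq:raise} yields
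\begin{equation}\label{eq:raiseB}
\rho\,x_nB'_v=B(\kappa+\epsilon_v;v,Q).
\end{equation}

\begin{lem}\label{lem:expand}
We have
\begin{align}
B(\kappa;Q)&=\frac1{[m]}\sum_w\ \prod_{l\in F\setminus\{w\}}\frac{z_w-tz_l}{z_w-z_l}\;B(\kappa;Q,w)\label{eq:first}\\
&=\frac1{[m]}\sum_v\ \prod_{l\in F\setminus\{v\}}\frac{z_l-tz_v}{z_l-z_v}\;B'_v.\label{eq:last}
\end{align}
Here $w\in F$ runs over the rows for which $(\kappa;Q,w)$ is a state, and $v\in F$ runs over the addable rows.
\end{lem}

\begin{proof}
For an ordering $\mathbf r=(r_k,\dots,r_n)$ of $F$ put
\[
\pi(\mathbf r)=\prod_{k\leq a<b\leq n}\frac{z_{r_a}-tz_{r_b}}{z_{r_a}-z_{r_b}} .
\]
This vanishes unless $(Q,\mathbf r)$ is the word of a rearrangement $\zeta(\mathbf r)$ of $\kappa$. Let $G=\sum_{\mathbf r}\pi(\mathbf r)\hE_{\zeta(\mathbf r)}$.

For $k\leq i<n$, the product of $\pi(\mathbf r)$ and the fraction in \eqref{eq:T} is symmetric in $r_i$ and $r_{i+1}$. Hence $T_iG=tG$. By \eqref{eq:indep} and \eqref{eq:HL},
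\[
G=SG=[m]!\,B(\kappa;Q).
\]
To obtain \eqref{eq:first}, apply $S_{k+1,n}$, group the terms by $r_k$, and use \eqref{eq:HL} for the other $m-1$ entries. To obtain \eqref{eq:last}, apply $S_{k,n-1}$ and group by $r_n$.
\end{proof}

\begin{cor}\label{cor:pieri}
For every addable row $v$,
\[
\psi(\kappa,v)=t^{1-n}\frac{N(\kappa)}{N(\kappa+\epsilon_v)}\prod_{l\neq v}\frac{z_l-tz_v}{z_l-z_v}.
\]
\end{cor}

\begin{proof}
Take $k=1$ and apply $S_{1,n}\rho x_n$ to \eqref{eq:last}. The left side becomes $P_\kappa/N(\kappa)$ times $S_{1,n}(x_n)$, and $S_{1,n}(x_n)=t^{n-1}(x_1+\dots+x_n)/[n]$ by \eqref{eq:ev}. Compute the right side by \eqref{eq:raiseB} and \eqref{eq:full}, and compare with Theorem~\ref{thm:hom}(5).
\end{proof}

\subsection{The operator attached to a cell}
Put $A=R_{n-1}\cdots R_k$.

\begin{lem}\label{lem:A}
If $S_{k+1,n}f=f$, then
\[
A^{-1}Y_nAf=t^{-1}Y_kf+(t^{m-1}-t^{-1})Y_kSf,\qquad A^{-1}Y_nSf=t^{m-1}Y_kSf .
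\]
\end{lem}

\begin{proof}
Let $A^\dagger=R_k\cdots R_{n-1}$. By \eqref{eq:hecke} we have $A^{-1}Y_n=t^{m-1}Y_kA^\dagger$. Since $A^\dagger S=S$, this gives the second formula.

Repeated use of the quadratic relation gives
\[
t^{2m-2}A^\dagger A=t^{m-1}+(t-1)\sum_{j=k}^{n-1}t^{n-1-j}\,T_k\cdots T_j\cdots T_k .
\]
By the braid relations, $T_k\cdots T_j\cdots T_k=T_j\cdots T_k\cdots T_j$, and this sends $f$ to $t^{j-k}T_j\cdots T_kf$. Decomposing $S$ along cosets gives $f+\sum_{j}T_j\cdots T_kf=[m]Sf$. Therefore
\[
A^\dagger Af=t^{-m}f+(1-t^{-m})Sf,
\]
and the first formula follows.
\end{proof}

For a cell $s\in\nu$ with parameters $k,c,h$ define
\begin{gather*}
\tau_s=t^{m-1}(t-h)A+(1-t^m)S,\\
\mathcal O_s=t^{1-n}\rho\,(x_n-c)\,\tau_s,\qquad
\mathcal D_s=t^{1-n}\rho\,(x_n+Y_n-c)\,\tau_s .
\end{gather*}
The operator $\mathcal O_s$ commutes with multiplication by symmetric polynomials. By Lemma~\ref{lem:psi},
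\begin{equation}\label{eq:conj}
\mathcal O_s\Psi=\Psi\mathcal D_s .
\end{equation}
For a state $\Sigma$ with partition $\kappa$, put $V(\Sigma)=N(\kappa)B(\Sigma)$.

\begin{prop}\label{prop:step}
Let $\Sigma$ be a state whose queue has the length required at $s$. Then
\[
\mathcal D_sV(\Sigma)=\sum_{M}\wt(M)\,V(\Sigma_M),
\]
where $M$ runs over the moves at $s$ from $\Sigma$, and $\Sigma_M$ is the resulting state.
\end{prop}

\begin{proof}
Let $f=B(\Sigma)$. Then $S_{k+1,n}f=f$ and $Sf=B(\kappa;Q)$.

\emph{Step 1: the operator $\tau_s$.} We claim that
\begin{equation}\label{eq:tau}
\tau_sf=(1-t)\sum_v\frac{z_r-hz_v}{z_r-tz_v}\prod_{l\in F\setminus\{v\}}\frac{z_l-tz_v}{z_l-z_v}\;B'_v,
\end{equation}
with the first fraction omitted if $\arm(s)=0$. If $\arm(s)=0$, then $h=t$ and this is \eqref{eq:last}.

Suppose $\arm(s)>0$, so that $Y_kf=z_rf$. The polynomial $Af$ is a combination of the $\hE_\zeta$ for rearrangements $\zeta$ of $\kappa$ whose word begins with $Q$. It is fixed by $S_{k,n-1}$, because $T_iA=AT_{i+1}$ for $k\leq i\leq n-2$. Hence $Af=\sum_va_vB'_v$ for some scalars $a_v$. Write \eqref{eq:last} as $Sf=\sum_vb_vB'_v$. Lemma~\ref{lem:A} gives
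\[
Y_nAf-t^{-1}AY_kf=(1-t^{-m})Y_nSf .
\]
The $B'_v$ are nonzero eigenvectors of $Y_n$ with distinct eigenvalues, so
\[
(z_v-z_r/t)\,a_v=(1-t^{-m})z_vb_v .
\]
By Lemma~\ref{lem:states} we can solve for $a_v$. The coefficient of $B'_v$ in $\tau_sf$ is then
\[
(1-t^m)\,b_v\Bigl(1+\frac{(t-h)z_v}{z_r-tz_v}\Bigr)=(1-t^m)\,b_v\,\frac{z_r-hz_v}{z_r-tz_v},
\]
which proves \eqref{eq:tau}.

\emph{Step 2: additions.} Apply $t^{1-n}N(\kappa)\rho x_n$ to \eqref{eq:tau} and use \eqref{eq:raiseB}. By Corollary~\ref{cor:pieri},
\[
t^{1-n}\frac{N(\kappa)}{N(\kappa+\epsilon_v)}\prod_{l\in F\setminus\{v\}}\frac{z_l-tz_v}{z_l-z_v}
=\psi(\kappa,v)\prod_{l\in Q}\frac{z_l-z_v}{z_l-tz_v}.
\]
So the term $x_n$ in $\mathcal D_s$ contributes the additions, with their weights.

\emph{Step 3: rests and jumps.} We have $\rho=R_1^{-1}\cdots R_{k-1}^{-1}A^{-1}$. Lemma~\ref{lem:A} and $A^{-1}S=S$ give
\[
A^{-1}(Y_n-c)\tau_sf=t^{m-2}(t-h)(Y_k-tc)f+(1-t^m)\bigl(ht^{m-2}Y_k-c\bigr)Sf .
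\]
Since $ht^{m-2}=ct^{n-1}$, multiplication by $t^{1-n}$ turns the right side into
\[
t^{-k}(t-h)(Y_k-tc)f+(1-t^m)\,c\,(Y_k-t^{1-n})Sf .
\]
The first term is zero if $\arm(s)=0$, and otherwise it is the contribution of the rest. By \eqref{eq:first}, the second term is the contribution of the jumps.

\emph{Step 4: the sweep.} It remains to apply $R_{k-1}^{-1},\dots,R_1^{-1}$ in this order. These operators commute with $S_{k+1,n}$, and $R_p^{-1}=T_p+1-t$. By \eqref{eq:T}, the operator $R_p^{-1}$ exchanges or keeps the entries in positions $p,p+1$ with the weights \eqref{eq:sweep}. An exchange fails to produce a state exactly when its weight is zero.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Let $\mathcal O$ and $\mathcal D$ be the compositions of the $\mathcal O_s$ and of the $\mathcal D_s$ over all cells of $\nu$, with the first cell in reading order acting first.

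\begin{lem}\label{lem:vacuum}
We have $S_{1,n}\mathcal O(1)=t^{-\sn(\nu)}\hook_\nu P^*_\nu$.
\end{lem}

\begin{proof}
Start from the empty state, and at each cell $(i,j)$ make an addition to row $i$. Just before the cell $s=(i,j)$, row $i'$ has length $\nu_{i'}-j+1$ if $i'<i$, and $\max(\nu_{i'}-j,0)$ otherwise. The queue lists the nonempty rows, beginning with the one extended most recently. It follows that
\[
F=\{i\}\cup\{k+1,\dots,n\},\qquad z_i=c,
\]
that the rows below row $k$ are empty, and that $r=i$ if $\arm(s)>0$. In particular row $i$ is free and addable, so the addition is allowed. Let $\Sigma$ and $\Sigma'$ be the states before and after it.

The only other possible addable free row is $v=k+1$, which occurs when $\arm(s)>0$ and $k<n$. For this row $z_r-hz_v=c-ct^kt^{-k}=0$. So by \eqref{eq:tau}, $\tau_sB(\Sigma)$ is a multiple of $B'_i$. By \eqref{eq:ev} the multiple is
\[
t^{m-1}(t-h)+1-t^m=1-ct^n .
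\]
Since $(Y_n-c)B'_i=0$, equation \eqref{eq:raiseB} gives $\mathcal D_sB(\Sigma)=t^{1-n}(1-ct^n)B(\Sigma')$.

The arm lengths in row $i$ are $0,1,\dots,\nu_i-1$. Hence, by \eqref{eq:full} and Theorem~\ref{thm:hom}(4),
\[
S_{1,n}\mathcal D(1)=\prod_{(i,j)\in\nu}t^{1-n}\bigl(1-q^{j-1}t^{n+1-i}\bigr)\cdot\frac{P_\nu}{N(\nu)}=t^{-\sn(\nu)}\hook_\nu P_\nu .
\]
Now apply $\Psi$ and use \eqref{eq:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $S_{1,n}\mathcal O$ commutes with multiplication by $P^*_\mu$. By Lemma~\ref{lem:vacuum} and \eqref{eq:conj},
\[
t^{-\sn(\nu)}\hook_\nu\,P^*_\mu P^*_\nu=S_{1,n}\mathcal O(P^*_\mu)=\Psi\,S_{1,n}\mathcal D(P_\mu).
\]
We have $P_\mu=V(\mu;\varnothing)$. By Proposition~\ref{prop:step}, $\mathcal D(P_\mu)$ is the sum, over all sequences of moves from $(\mu;\varnothing)$, of the weight of the sequence times $V$ of its last state. If that state has partition $\lambda$, then $\Psi S_{1,n}$ sends this polynomial to $P^*_\lambda$ by \eqref{eq:full}. Comparing coefficients of $P^*_\lambda$ proves the theorem.
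\end{proof}

\section{A tableau formula and two limits}\label{sec:tableau}

\subsection{The tableau formula in top degree}
Write $u\to s$ if $s=(i,j)$ and $u$ is either $(i',j)$ with $i'<i$, or $(i',j+1)$ with $i'>i$. A filling $\sigma:\nu\to\{1,\dots,n\}$ is \emph{nonattacking} if $\sigma(u)\neq\sigma(s)$ whenever $u\to s$.

Starting from $\mu$, add a box to row $\sigma(s)$ for each $s$ in reading order. We say that $\sigma$ is \emph{$\mu$-lattice} if every shape obtained is a partition. If the box added at $s$ lies in row $a$ and column $b$, put $\chi_s=q^{b-1}t^{1-a}$. When $\arm(s)>0$, let $s^+$ be the right neighbor of $s$.

\begin{thm}\label{thm:tableau}
The coefficient of $P_\lambda$ in $P_\mu P_\nu$ is
\[
\frac{t^{\sn(\nu)}(1-t)^{|\nu|}}{\hook_\nu}\sum_\sigma\psi_\sigma
\prod_{\arm(s)>0}\frac{q\chi_{s^+}-q^{\arm(s)}t^{\leg(s^+)+1}\chi_s}{q\chi_{s^+}-t\chi_s}
\prod_{u\to s}\frac{q\chi_u-\chi_s}{q\chi_u-t\chi_s}.
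\]
The sum is over the nonattacking $\mu$-lattice fillings of $\nu$ whose final shape is $\lambda$, and $\psi_\sigma$ is the product of the factors $\psi(\kappa,v)$ over the added boxes.
\end{thm}

\begin{proof}
Taking top homogeneous parts in Theorem~\ref{thm:main} leaves the sequences made only of additions. Record in each cell the row chosen there. At the cell $s$, the list $Q$ consists of the entries $\sigma(u)$ with $u\to s$, and $r=\sigma(s^+)$. So these sequences are exactly the nonattacking $\mu$-lattice fillings.

No box is added to a row while it lies in $Q$. Thus at $s$ we have $z_{\sigma(u)}=q\chi_u$, $z_r=q\chi_{s^+}$ and $z_v=\chi_s$. Finally, $h=q^{\arm(s)}t^{\leg(s^+)+1}$ when $\arm(s)>0$.
\end{proof}

The order in which the boxes are added determines $\sigma$. So the number of terms is at most the number of standard tableaux of shape $\lambda/\mu$, whatever the value of $n$.

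\subsection{The classical rule}

\begin{prop}
Let $q\to0$ and then $t\to0$ in Theorem~\ref{thm:tableau}. The term of $\sigma$, including the prefactor, tends to $1$ if $\sigma$ is semistandard, and to $0$ otherwise. Thus the theorem specializes to the Littlewood--Richardson rule for Schur polynomials.
\end{prop}

\begin{proof}
We use the notation of Definition~\ref{def:move}. If $l$ is in the queue and $l<v$, then $z_l/z_v\to0$ as $q\to0$, by Lemma~\ref{lem:states}. If $l>v$, then $z_v/z_l\to0$ in the double limit. Every factor is regular at $q=0$, and $\psi(\kappa,v)\to1$ in the double limit.

If $\arm(s)>0$, then $h\to0$. So the fraction involving $r$ vanishes at $q=0$ when $v>r$, and tends to $1$ in the double limit otherwise. Hence only fillings with weakly increasing rows survive. Each contributes $t^{\sn(\nu)-\asc(\sigma)}(1+O(t))$, where $\asc(\sigma)$ counts the pairs $u\to s$ with $\sigma(u)<\sigma(s)$.

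Take one of the $\sn(\nu)$ pairs of cells $b,d$ with $b$ above $d$ in the same column. Associate with it the pair $b\to d$, and also $d^+\to b$ if $d^+$ exists. Every pair $u\to s$ arises exactly once in this way. Since $\sigma(d)\leq\sigma(d^+)$, at most one of the two pairs is counted by $\asc(\sigma)$. Therefore $\asc(\sigma)\leq\sn(\nu)$, with equality for semistandard $\sigma$.

Conversely, suppose equality holds, and assume by induction that the columns to the right of $b$ are increasing. If $d^+$ exists, then $\sigma(b)\leq\sigma(b^+)<\sigma(d^+)$. So in all cases the pair counted is $b\to d$, which means $\sigma(b)<\sigma(d)$.
\end{proof}

\subsection{The monomial expansion}

\begin{prop}\label{prop:stable}
Let $0<q,t<1$, let $\gamma\in\NN^n$, and put $\mu=M(n,n-1,\dots,1)$. Then
\[
\lim_{M\to\infty}c^{\mu+\gamma}_{\mu\nu}=[x^\gamma]P^*_\nu .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:psi}, $c^{\lambda}_{\mu\nu}$ is the coefficient of $P_\lambda$ in $P^*_\nu(x_1+Y_1,\dots,x_n+Y_n)P_\mu$. Expand this operator into words in the $x_i$ and $Y_i$. Apply each word to $P_\mu$ and then apply $S_{1,n}$.

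Only the $\hE_\zeta$ whose partition is obtained from $\mu$ by adding at most $|\nu|$ boxes are involved. On these, the matrix entries of $R_i^{\pm1}$ stay bounded by \eqref{eq:T}. So do those of $x_n$, by \eqref{eq:raise}, and those of $x_i=t^{-1}R_i^{-1}x_{i+1}R_i^{-1}$. The eigenvalues of $Y_i$ tend to $0$. The coordinates of $P_\mu/N(\mu)$ are bounded by the proof of Lemma~\ref{lem:expand}, and $N(\mu)/N(\mu+\gamma)$ is bounded by Corollary~\ref{cor:pieri}. Hence the words containing some $Y_i$ contribute $0$ in the limit.

What remains is the coefficient of $P_{\mu+\gamma}$ in the product $P^*_\nu(x)P_\mu$. Each coefficient in the Pieri rule for $e_dP_\kappa$ \cite[VI, (6.24)]{Mac} tends to $1$ as the parts of $\kappa$ separate. Writing $P^*_\nu$ as a polynomial in $e_1,\dots,e_n$ completes the proof.
\end{proof}

Theorem~\ref{thm:main} therefore contains a signed monomial formula for $P^*_\nu$, an alternative to that of \cite{BDW}. In this limit $z_a\to0$, and $z_a/z_b\to0$ for $a<b$. Every list of distinct rows is a queue and every row is addable. With an addition to row $v$ recorded by $x_v$, the weights become
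\[
\begin{array}{ll}
\text{addition:}&(1-t)\,t^{-\#\{l\in Q:\,l<v\}}\,g\,x_v,\\[2pt]
\text{rest:}&-c\,t^{1-k}(t-h),\\[2pt]
\text{jump:}&-c\,(1-t)\,t^{1-n+\#\{l\in F:\,l>w\}}.
\end{array}
\]
Here $g=1$ if $\arm(s)=0$ or $v<r$, while $g=(1-h)/(1-t)$ if $v=r$, and $g=h/t$ if $v>r$. In a sweep, entries $a<b$ are always exchanged, with weight $1$. Entries $a>b$ are exchanged with weight $t$ or kept with weight $1-t$. The top-degree part is a sum over nonattacking fillings of Haglund--Haiman--Loehr type \cite{HHL}.

\section{Application: qKZ equations for interpolation ASEP polynomials}\label{sec:qkz}

Fix a partition $\lambda$. For a rearrangement $\mu$ of $\lambda$, the ASEP polynomial is $f_\mu=T_wE_\lambda$, where $w$ is the shortest permutation taking $\lambda$ to $\mu$. The interpolation ASEP polynomial of \cite{BDW} is $f^*_\mu=T_wE^*_\lambda=\Psi f_\mu$.

Write $\mu^\circ=(\mu_n,\mu_1,\dots,\mu_{n-1})$. The family $g_\mu=f_\mu$ satisfies the qKZ equations \cite{CdGW,CMW}:
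\begin{gather}
T_ig_\mu=g_{s_i\mu}\ \text{ if }\mu_i>\mu_{i+1},\qquad T_ig_\mu=tg_\mu\ \text{ if }\mu_i=\mu_{i+1},\label{eq:exchange}\\
\omega\,g_{\mu^\circ}=q^{\mu_n}g_\mu .\label{eq:cyclic}
\end{gather}
The $f^*_\mu$ do not satisfy \eqref{eq:cyclic}. Ben Dali and Williams \cite[Section 1]{BDW2} asked for an algebraic characterization of the $f^*_\mu$ whose top homogeneous part is this system. Lemma~\ref{lem:psi} provides one. The operator that appears is closely related to Knop's inhomogeneous Cherednik operators \cite{Knop}.

\begin{thm}
Let $(g_\mu)$ be a family of polynomials indexed by the rearrangements of $\lambda$. It is a scalar multiple of $(f^*_\mu)$ if and only if it satisfies \eqref{eq:exchange} and
\begin{equation}\label{eq:newcyclic}
q^{-\mu_n}x_1\,g_{\mu^\circ}=(x_1-t^{1-n})\,g_\mu(x_2,\dots,x_n,x_1/q)+T_1^{-1}\cdots T_{n-1}^{-1}g_\mu .
\end{equation}
\end{thm}

\begin{proof}
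Theorem~\ref{thm:int}(4) gives $(x_1-t^{1-n})\omega^{-1}\Psi=\Psi x_1\omega^{-1}$. By definition, $T_1^{-1}\cdots T_{n-1}^{-1}=Y_1\omega^{-1}$. Lemma~\ref{lem:psi} then yields
\[
\bigl((x_1-t^{1-n})\omega^{-1}+T_1^{-1}\cdots T_{n-1}^{-1}\bigr)\Psi=\Psi(x_1+Y_1)\omega^{-1}=x_1\Psi\omega^{-1}.
\]
So $(g_\mu)$ satisfies \eqref{eq:exchange} and \eqref{eq:newcyclic} if and only if the polynomials $u_\mu=\Psi^{-1}g_\mu$ satisfy \eqref{eq:exchange} and \eqref{eq:cyclic}. In particular $(f^*_\mu)$ is a solution.

Conversely, let $(u_\mu)$ satisfy \eqref{eq:exchange} and \eqref{eq:cyclic}, and apply $Y_i$ to $u_\lambda$. The operator $T_1\cdots T_{i-1}$ moves the part $\lambda_i$ to the front of the index, $\omega$ moves it to the end, and $T_i^{-1}\cdots T_{n-1}^{-1}$ returns it to position $i$. The resulting scalar is
\[
q^{\lambda_i}\,t^{\,1-i+\#\{j<i:\,\lambda_j=\lambda_i\}-\#\{j>i:\,\lambda_j=\lambda_i\}}=\widetilde\lambda_i .
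\]
Hence $u_\lambda=CE_\lambda$ for a scalar $C$. Then \eqref{eq:exchange} gives $u_\mu=Cf_\mu$ for all $\mu$, and so $g_\mu=Cf^*_\mu$.
\end{proof}

For $g_\mu=f^*_\mu$, the part of degree $|\lambda|+1$ in \eqref{eq:newcyclic} is equivalent to \eqref{eq:cyclic} for the $f_\mu$.

\begin{thebibliography}{BHMPS}

\bibitem[AF]{AF} P.~Alexandersson and V.~F\'eray, \emph{A positivity conjecture on the structure constants of shifted Jack functions}, in Open Problems in Algebraic Combinatorics, Proc. Sympos. Pure Math. \textbf{110}, Amer. Math. Soc., 2024.

\bibitem[BDW25]{BDW} H.~Ben Dali and L.~Williams, \emph{A combinatorial formula for interpolation Macdonald polynomials}, arXiv:2510.02587.

\bibitem[BDW26]{BDW2} H.~Ben Dali and L.~Williams, \emph{A probabilistic interpretation for interpolation Macdonald polynomials}, arXiv:2602.13492.

\bibitem[BHMPS]{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.~Seelinger, \emph{A raising operator formula for Macdonald polynomials}, arXiv:2307.06517.

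\bibitem[CdGW]{CdGW} L.~Cantini, J.~de Gier and M.~Wheeler, \emph{Matrix product formula for Macdonald polynomials}, J. Phys. A \textbf{48} (2015), 384001.

\bibitem[CGM]{CGM} E.~Carlsson, E.~Gorsky and A.~Mellit, \emph{The $\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes}, Math. Ann. \textbf{376} (2020), 1303--1336.

\bibitem[CS]{CS} H.~Chen and S.~Sahi, \emph{Interpolation polynomials, binomial coefficients, and symmetric function inequalities}, arXiv:2403.02490.

\bibitem[Che]{Cherednik} I.~Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Internat. Math. Res. Notices (1995), no.~10, 483--515.

\bibitem[CMW]{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams, \emph{From multiline queues to Macdonald polynomials via the exclusion process}, Amer. J. Math. \textbf{144} (2022), 395--436.

\bibitem[HHL]{HHL} J.~Haglund, M.~Haiman and N.~Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

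\bibitem[Kno]{Knop} F.~Knop, \emph{Symmetric and non-symmetric quantum Capelli polynomials}, Comment. Math. Helv. \textbf{72} (1997), 84--100.

\bibitem[KS]{KS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem[Len]{Lenart} C.~Lenart, \emph{On combinatorial formulas for Macdonald polynomials}, Adv. Math. \textbf{220} (2009), 324--340.

\bibitem[Mac95]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mac03]{Mac03} I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge University Press, 2003.

\bibitem[Mic]{Mickler} R.~Mickler, \emph{Congruences of shifted Jack Littlewood--Richardson coefficients}, arXiv:2606.17822.

\bibitem[MS]{MS} A.~Molev and B.~Sagan, \emph{A Littlewood--Richardson rule for factorial Schur functions}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4429--4443.

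\bibitem[Neg]{Negut} A.~Negu\c{t}, \emph{Moduli of flags of sheaves and their $K$-theory}, Algebr. Geom. \textbf{2} (2015), 19--43.

\bibitem[Rai]{Rains} E.~Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups \textbf{10} (2005), 63--132.

\bibitem[Saf]{Safonkin} N.~Safonkin, \emph{Remarks on Stanley's conjecture for Macdonald polynomials}, arXiv:2612.37640.

\bibitem[Sah96]{Sahi96} S.~Sahi, \emph{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Internat. Math. Res. Notices (1996), no.~10, 457--471.

\bibitem[Sah11]{Sahi11} S.~Sahi, \emph{Binomial coefficients and Littlewood--Richardson coefficients for interpolation polynomials and Macdonald polynomials}, Contemp. Math. \textbf{557} (2011), 359--369.

\bibitem[Sta]{Stanley} R.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem[Yip]{Yip} M.~Yip, \emph{A Littlewood--Richardson rule for Macdonald polynomials}, Math. Z. \textbf{272} (2012), 1259--1290.

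\end{thebibliography}
\end{document}
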